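\documentclass[preprint,3p,times]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem~\ref{thm:lower}}
\newtheorem*{thmB}{Theorem~\ref{thm:upper}}
\newtheorem*{thmC}{Theorem~\ref{thm:spectral}}
\newtheorem*{thmD}{Theorem~\ref{thm:curvature}}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hl}{\mathcal{H}_\ell}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cl}{\mathrm{Cl}_n}
\newcommand{\Pb}{\overline{P}}
\newcommand{\Wb}{\overline{W}}

\begin{document}
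\begin{frontmatter}
\title{Sharp bounds for the polarizability and the virtual mass of a body in terms of its capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the polarizability tensor of an arbitrary compact set in $\R^n$, $n\ge3$, at infinite and at zero permittivity. Among all conductors of a given Newtonian capacity, we show that the ball minimizes the mean polarizability $\Pb$, and likewise the mean multipole polarizability of every order. We also show that the ball maximizes the mean virtual mass $\Wb$, displaced volume included. In three dimensions the two results read
\[
2\Wb\le 4\pi C^3\le \Pb ,
\]
where $C$ is the capacity. Up to holes and polar sets, only balls give equality on either side. The lower bound for $\Pb$ is the Newtonian counterpart of Suita's conjecture: the conformal metric defined by the harmonic radius of any domain has scalar curvature at most $-4n(n-1)$, the value for a ball. For Lipschitz surfaces we deduce two-sided bounds for the spread of the spectral measure of the polarizability, and a quantitative lower bound for the top of the Neumann--Poincar\'e spectrum.
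\end{abstract}
\end{frontmatter}

\section{Introduction}
Consider a compact body $E\subset\R^3$ whose boundary $\Gamma$ is a connected Lipschitz surface with outward normal $\nu$, together with the layer potential operator
\[
K^\Gamma f(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_\Gamma\frac{\langle x-y,\nu_x\rangle}{|x-y|^3}f(y)\,d\sigma(y),\qquad x\in\Gamma .
\]
This operator is self-adjoint on the energy space $\mathcal E\simeq H^{-1/2}(\Gamma)$. It governs the transmission problem
\begin{equation}\label{eq:trans}
\dv\big((1+(\epsilon-1)\chi_E)\nabla U\big)=0,\qquad \nabla U-e\in L^2(\R^3),
\end{equation}
for an inclusion of permittivity $\epsilon$ in a uniform field $e$. The polarizability tensor is defined by
\[
\omega(z)e=\frac{\epsilon-1}{|E|}\int_E\nabla U\,dx,\qquad z=\frac{\epsilon+1}{\epsilon-1}.
\]
Its mean over all orientations is a Cauchy integral,
\begin{equation}\label{eq:cauchy}
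\overline\omega(z)=\frac13\tr\omega(z)=2\int_{-1}^1\frac{d\mu(s)}{z-s},
\end{equation}
where $\mu$ is a probability measure carried by the spectrum of $K^\Gamma$ \cite{HP13,HP18}. The two endpoint values are classical quantities. The number $\Pb=|E|\,\overline\omega(1)$ is the mean polarizability of $E$ as a perfect conductor. The number $\Wb=-|E|\,\overline\omega(-1)$ is its mean virtual mass in an ideal fluid, with the displaced volume included.

Helsing and Perfekt \cite{HP18} determined the essential spectrum of $K^\Gamma$ for rotationally symmetric conical points, and computed the spectral measures in two examples. Polyhedra are treated in \cite{dLCP}. The essential spectrum depends only on the local geometry. The measure $\mu$ depends on the whole shape, and apart from special cases it is known only numerically. The basic general facts are that $\mu$ has mass $1$ and mean $1/3$. By Jensen's inequality they give
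\begin{equation}\label{eq:classical}
\Pb\ge 3|E|,\qquad \Wb\ge\tfrac32|E|,
\end{equation}
which are theorems of Schiffer \cite{Sch57}. The equality case at finite permittivity was settled by Kang and Milton \cite{KM08}. Very recently Colbrook and Sadeghi \cite{CS26} used the polarizability tensor to prove the conjecture of Miyanishi and Suzuki \cite{MS17} that the ball minimizes the largest non-trivial eigenvalue of $K^\Gamma$.

The bounds \eqref{eq:classical} see only the volume. They say nothing about plates, cages or spikes, and there is no upper bound for $\Wb$ in terms of volume. A natural measure of size for such bodies is the capacity $C$. Polarizability, virtual mass and capacity were studied side by side by Schiffer and Szeg\H{o} \cite{SS49} and by P\'olya and Szeg\H{o} \cite{PS51}; see also Payne's survey \cite{Pay67}. To our knowledge, the question of whether the ball minimizes $\Pb$ at fixed capacity dates from that work, and no proof has appeared. In the plane the corresponding statement becomes, after an inversion, a conjecture of Suita \cite{Sui72}. It was proved forty years later by B\l{}ocki, and the equality case is due to Guan and Zhou.

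\begin{thm}[\cite{Blo13,GZ15}]\label{thm:suita}
Let $\Oc\subset\mathbb C$ be a domain with Green function $-\log|x-y|-H(x,y)$. Then the metric $e^{H(x,x)}|dx|$ has Gaussian curvature at most $-4$. Equality holds at some point only if $\Oc$ is conformally a disc minus a relatively closed polar set.
\end{thm}

See \cite{BL16} for another proof, and \cite{BZ20} for a version with higher derivatives. These arguments rest on complex analysis, and their known extensions concern pseudoconvex domains in $\mathbb C^n$. The planar bound for $\Wb$ is older, and is contained in the work of Ahlfors and Beurling \cite{AB50}. In $\R^3$, the closest result we know is the inequality $2\Wb\le\Pb$. It is the dilute limit of the phase interchange inequality for composites \cite{ACLM88,Nes91}, and it does not involve the capacity.

In this paper we prove both capacity bounds in every dimension $n\ge3$, for arbitrary compact sets $E\subset\R^n$ of positive capacity. Let $R$ be the radius of the ball with the same Newtonian capacity as $E$, so that $R=C$ when $n=3$. Let $c_n$ be the area of the unit sphere. For $\ell\ge1$, let $P_\ell$ be the mean polarizability of the uncharged conductor $E$ in applied potentials which are homogeneous of degree $\ell$, normalized so that $P_1=n\Pb/c_n$. We call $E$ \emph{essentially a ball} if it is a ball up to holes and a polar set. Precise definitions are given in Section~\ref{sec:background}.

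\begin{thmA}
For every $\ell\ge1$,
\[
P_\ell\ge(2\ell+n-2)R^{2\ell+n-2}.
\]
In particular $\Pb\ge c_nR^n$. Equality holds for balls centred at the origin. If equality holds for some $\ell$, then $E$ is essentially a ball, and its centre is the origin if $\ell\geq2$.
\end{thmA}

\begin{thmB}
We have $(n-1)\Wb\le c_nR^n$. Equality holds for balls, and only if $E$ is essentially a ball.
\end{thmB}

In three dimensions the capacity thus separates the two sides of the phase interchange inequality:
\begin{equation}\label{eq:chain}
2\Wb\le4\pi C^3\le\Pb .
\end{equation}
Since $3|E|\le4\pi C^3$ by the isocapacitary inequality, this strengthens the first bound in \eqref{eq:classical}. For the unit cube, the values computed in \cite{HP13} give $\Pb\approx3.644$ and $4\pi C^3\approx3.624$, whereas \eqref{eq:classical} gives $3$.

Next we return to the spectral measure. For a ball, $\mu$ is the point mass at $1/3$. In general its spread is controlled from both sides by the isocapacitary deficit
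\[
\delta=\frac{4\pi C^3}{3|E|}-1\ge0 .
\]
Let $\lambda_+$ be the largest point of the spectrum of $K^\Gamma$ on the subspace $\mathcal E_0\subset\mathcal E$ of densities with zero mean.

\begin{thmC}
If $E\subset\R^3$ is bounded by a connected Lipschitz surface, then
\[
\frac12\int\frac{(s-1/3)^2}{1+s}\,d\mu(s)\le\frac23\,\delta\le\int\frac{(s-1/3)^2}{1-s}\,d\mu(s),
\]
with equality on either side only for balls. Moreover $\lambda_+\ge\frac13+\frac23\,\frac{\delta}{1+\delta}$.
\end{thmC}

Finally, an inversion turns Theorem~\ref{thm:lower} into the exact analogue of Theorem~\ref{thm:suita}.

\begin{thmD}
Let $\Oc\subset\R^n$, $n\ge3$, be a domain with non-polar complement and Green function $|x-y|^{2-n}-H(x,y)$. Then the metric $H(x,x)^{2/(n-2)}|dx|^2$ has scalar curvature at most $-4n(n-1)$. Equality holds at some point if and only if $\Oc$ is a ball, a half-space or the exterior of a ball, minus a relatively closed polar set.
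\end{thmD}

The paper is arranged as follows. Section~\ref{sec:background} collects definitions and background. In Section~\ref{sec:ball} we study the model case of a ball and extract a pointwise inequality from it. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. We subtract from the energy density a divergence whose coefficients are functions of the capacitary potential, and show that the remainder is non-negative. With constant coefficients this is the translation method from the theory of composites \cite{Mil02}. The use of weights which depend on a Green function and solve an ordinary differential equation comes from \cite{Blo13,GZ15}; compare also \cite{AM20}. The new step is to combine the two, with the generators of the rotation group in place of the complex structure.

Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. We assemble the $n$ flows past $E$ into one solution of the Dirac equation, and prove a sharp lower bound for the energy of such solutions. This bound is a weighted form of the inequality behind the subharmonicity theorem of Stein and Weiss \cite{SW60}. Sections~\ref{sec:spectral} and \ref{sec:robin} contain the proofs of Theorems~\ref{thm:spectral} and \ref{thm:curvature}, and Section~\ref{sec:examples} gives examples. The computations behind Lemma~\ref{lem:weights} are deferred to the Appendix.

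\subsubsection*{Notation}
We write $\hat x=x/|x|$, $B_t=\{|x|<t\}$ and $\Sph=\partial B_1$. A property holds \emph{near} $E$ if it holds in some neighbourhood of $E$. Functions and vector spaces are real, except in connection with \eqref{eq:trans} and the Fourier transform.

\section{Background, definitions and notation}\label{sec:background}
\subsection{Capacity}
Let $n\ge3$, let $E\subset\R^n$ be compact, and let $\Omega$ be the unbounded component of $\R^n\setminus E$. Let $\dot H^1$ be the completion of $C_c^\infty(\R^n)$ in the norm $\|\phi\|=\|\nabla\phi\|_{L^2}$. If $g$ is smooth near $E$, we let $Tg$ be the element of least norm in the $\dot H^1$-closure of
\[
\{\phi\in C_c^\infty(\R^n):\phi=g\text{ near }E\}.
\]
The map $T$ is linear. The function $Tg$ is harmonic off $E$ and tends to zero at infinity.

The capacitary potential is $u=T1$, and $R$ is defined by $\|u\|^2=(n-2)c_nR^{n-2}$. We always assume that $R>0$. We use standard facts of potential theory, for which see \cite{Lan72}. In $\Omega$ we have $0<u<1$, and $u=(R/|x|)^{n-2}+O(|x|^{1-n})$ at infinity, where the expansion may be differentiated. Hence $\rho=u^{-1/(n-2)}$ satisfies
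\begin{equation}\label{eq:rho}
\rho>1\quad\text{and}\quad\Delta\rho=\frac{n-1}{\rho}|\nabla\rho|^2\quad\text{in }\Omega,
\end{equation}
\begin{equation}\label{eq:rhoinf}
\rho=\frac{|x|}R+O(1),\qquad\nabla\rho=\frac{\hat x}R+O(|x|^{-1}),\qquad |x|\to\infty .
\end{equation}
We say that $E$ is \emph{essentially a ball} with centre $x_0$ if $\rho=|x-x_0|/R$ in $\Omega$. Since $u\to1$ quasi-everywhere on $\partial\Omega$, this means that $\Omega$ is $\{|x-x_0|>R\}$ minus a relatively closed polar set. If $E$ is bounded by a connected Lipschitz surface, it means that $E$ is a ball.

\subsection{Polarizability and virtual mass}
For a harmonic polynomial $h$, let
\[
P(h)=\min_{\gamma\in\R}\|T(h-\gamma)\|^2 .
\]
This is the energy of the field induced by the uncharged conductor $E$ in the applied potential $h$. If $E$ is disconnected, all its components are held at the same potential. We set $\Pb=\frac1n\sum_jP(x_j)$.

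Let $\Hl$ be the space of homogeneous harmonic polynomials of degree $\ell\geq1$, with the scalar product of $L^2(\Sph)$ and an orthonormal basis $Y_1,\dots,Y_N$. We set
\[
P_\ell=\frac1N\sum_{m=1}^NP(Y_m),\qquad k=\ell+n-2,\qquad d=k+\ell .
\]
Then $P_1=n\Pb/c_n$. If $E=\overline{B_R}$ and $h\in\Hl$, then $Th$ equals $h$ in $E$ and $(R/|x|)^dh$ in $\Omega$. It is orthogonal to $u$, and we find that $P_\ell=dR^d$.

For $e\in\R^n$, the virtual mass is given by Kelvin's principle,
\[
W(e)=\inf\Big\{\int_{\R^n}|J|^2\,dx:\ J\in L^2(\R^n;\R^n),\ \dv J=0,\ J=-e\text{ near }E\Big\}.
\]
We set $\Wb=\frac1n\sum_jW(e_j)$. For a ball of radius $R$ it is classical that $\Wb=c_nR^n/(n-1)$.

\begin{lem}\label{lem:flow}
Suppose that $E=\R^n\setminus\Omega$, and let $e\in\R^n$. There is a divergence free field $J$ with $\int|J|^2=W(e)$, such that $J=-e$ almost everywhere on $E$, and $J=\nabla w$ in $\Omega$ for a harmonic function $w$ which tends to zero at infinity. For all large $t$,
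\begin{equation}\label{eq:dipole}
W(e)=\int_{\partial B_t}w\,(e\cdot\hat x)\,d\sigma-\int_{B_t}J\cdot e\,dx .
\end{equation}
\end{lem}
\begin{proof}
Let $\chi\in C_c^\infty(\R^n)$ equal $1$ near $E$. The field
\[
J^0=-\frac1{n-1}\sum_j\partial_j\big(\chi\,(x_je-(e\cdot e_j)x)\big)
\]
is admissible, smooth and compactly supported. Let $J$ be the element of least norm in the $L^2$-closure of the admissible fields. It is orthogonal to all divergence free $L^2$-fields which vanish near $E$. By de Rham's theorem, $J=\nabla w$ in $\Omega$. The function $w$ is harmonic with finite energy, so it has a limit at infinity, which we take to be zero. Orthogonality also gives, if $B_t$ contains the support of $J^0$,
\[
W(e)=\int J\cdot J^0\,dx=\int_{B_t}J\cdot(J^0+e)\,dx-\int_{B_t}J\cdot e\,dx .
\]
The field $J^0+e$ is divergence free, vanishes near $E$, and equals $e$ on $\partial B_t$. An integration by parts gives \eqref{eq:dipole}.
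\end{proof}

\subsection{The spectral measure}
The following well known facts connect these definitions with \eqref{eq:cauchy}.

\begin{lem}\label{lem:moments}
Let $E\subset\R^3$ be bounded by a connected Lipschitz surface. Then $\mu$ is a probability measure supported in $\sigma(K^\Gamma,\mathcal E_0)$, and
\[
\int s\,d\mu=\frac13,\qquad 2|E|\int\frac{d\mu}{1-s}=\Pb,\qquad 2|E|\int\frac{d\mu}{1+s}=\Wb .
\]
\end{lem}
\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(\R^3)^3$ onto the gradient fields, and let $G=\chi_E\Pi\chi_E$ act on $L^2(E)^3$. By \eqref{eq:trans}, $\nabla U|_E=(1+(\epsilon-1)G)^{-1}e$. Therefore $|E|\,\omega_{jj}(z)=2\langle(z-1+2G)^{-1}e_j,e_j\rangle$, and $\mu$ is the mean of the normalized spectral measures of $1-2G$ at $e_1,e_2,e_3$. The symbol of $\Pi$ has trace $1$, so $\sum_j\langle Ge_j,e_j\rangle=|E|$. This gives the first moment.

For a bounded operator $A$ between Hilbert spaces, the integral of $1/\lambda$ against the spectral measure of $AA^*$ at a vector $e$ equals $\inf\{\|g\|^2:Ag=e\}$. We apply this with $A=\chi_E\Pi$ and with $A=\chi_E(1-\Pi)$. We obtain the least energy of a gradient field, respectively a divergence free field, which equals $e_j$ on $E$. The interior of $E$ is connected and $\Gamma$ is Lipschitz, so by the usual density theorems these energies are $P(x_j)$ and $W(e_j)$.

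Finally, $\omega_{jj}(z)$ is a fixed bounded functional applied to $(K^\Gamma-z)^{-1}\nu_j$, see \cite{HP13} or \cite[Section~2.2]{HP18}. Since $\nu_j\in\mathcal E_0$, it is analytic outside $\sigma(K^\Gamma,\mathcal E_0)$.
\end{proof}

\subsection{The Dirac operator}
Let $\Cl$ be the real Clifford algebra generated by $e_1,\dots,e_n$, with $e_ie_j+e_je_i=2\delta_{ij}$; see \cite{GM91}. We identify $\R^n$ with the span of the generators. The products $e_{i_1}\cdots e_{i_r}$, $i_1<\dots<i_r$, are declared orthonormal, and $\Sc$ denotes the coefficient of $1$. Left multiplication by a vector is symmetric, and
\begin{equation}\label{eq:cliff}
\langle\xi\Phi,\xi'\Phi\rangle=(\xi\cdot\xi')|\Phi|^2,\qquad\xi,\xi'\in\R^n,\ \Phi\in\Cl .
\end{equation}
The Dirac operator $\Dc=\sum_ie_i\partial_i$ satisfies $\Dc^2=\Delta$ and has the fundamental solution $x/(c_n|x|^n)$. A function $f$ with $\Dc f=0$ is called monogenic. If $f$ is monogenic in $\Omega$ and tends to zero at infinity, then Cauchy's formula gives, for large $t$,
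\begin{equation}\label{eq:kappa}
f(x)=\frac{x\kappa}{|x|^n}+O(|x|^{-n}),\qquad \kappa=\kappa(f)=\frac1{c_n}\int_{\partial B_t}\hat xf\,d\sigma .
\end{equation}
This expansion may also be differentiated.

\section{Harmonic analysis on a ball}\label{sec:ball}
\subsection{A null Lagrangian}
Fix $\ell\ge1$. The operators $A_{ij}=x_i\partial_j-x_j\partial_i$ are skew-symmetric on $\Hl$, and they generate the action of $SO(n)$. Define $\Lc$ on $\Hl^n$ by
\[
(\Lc M)_i=\sum_jA_{ij}M_j .
\]
If $F$ is an $\Hl$-valued function, then $\nabla F=(\partial_iF)_i$ takes values in $\Hl^n$, and $A_{ij}$ and $\Lc$ act on the values. For $\xi\in\R^n$ and $h\in\Hl$ we write $\xi\otimes h=(\xi_ih)_i$.

Let $Z\colon\R^n\to\Hl$ be the reproducing kernel, $Z(x)=\sum_mY_m(x)Y_m$. It is harmonic, homogeneous of degree $\ell$, and equivariant under rotations. We have
\begin{equation}\label{eq:Z}
|Z(x)|^2=\frac N{c_n}|x|^{2\ell},\qquad A_{ij}Z(x)=x_j\partial_iZ(x)-x_i\partial_jZ(x).
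\end{equation}
The second formula follows by pairing with $h\in\Hl$, since $\langle Z(x),h\rangle=h(x)$. For $\theta\in\Sph$ and $v\perp\theta$,
\begin{equation}\label{eq:dZ}
|dZ_\theta(v)|^2=\frac{k\ell}{n-1}|Z(\theta)|^2|v|^2 .
\end{equation}
Indeed, $SO(n)$ acts transitively on the unit tangent vectors of $\Sph$, and each $Y_m$ has Dirichlet integral $k\ell$ on $\Sph$.

\begin{lem}\label{lem:L}
The operator $\Lc$ is symmetric and has the following properties.
\begin{enumerate}
\item[(i)] Its spectrum lies in $[-\ell,k]$.
\item[(ii)] $\Lc\nabla Z=k\nabla Z$.
\item[(iii)] $\langle\xi\otimes h,\Lc(\xi\otimes h)\rangle=0$ for all $\xi\in\R^n$ and $h\in\Hl$.
\item[(iv)] $\sum_i\partial_i\langle F,(\Lc\nabla F)_i\rangle=\langle\nabla F,\Lc\nabla F\rangle$ for every smooth $\Hl$-valued function $F$.
\end{enumerate}
\end{lem}
\begin{proof}
The symmetry, (iii) and (iv) follow from $A_{ij}^*=-A_{ij}=A_{ji}$. By \eqref{eq:Z} and Euler's identity,
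\[
(\Lc\nabla Z)_i=\sum_j\partial_j(x_j\partial_iZ-x_i\partial_jZ)=\big(n+(\ell-1)-1\big)\partial_iZ,
\]
which is (ii).

To prove (i), for a vector field $v$ put $\mathcal N(v)=v\dv v-(v\cdot\nabla)v$. Then
\[
\dv\mathcal N(v)=(\dv v)^2-\tr\big((\nabla v)^2\big)\ge-|\nabla v|^2,\qquad x\cdot\mathcal N(v)=\sum_{i,j}v_i(x_i\partial_j-x_j\partial_i)v_j .
\]
On $\Sph$ the last expression depends only on $v|_\Sph$. Regard $M\in\Hl^n$ as a vector field. Then $\langle M,\Lc M\rangle$ is the flux of $\mathcal N(v)$ through $\Sph$, both for $v=M$ and for its Kelvin transform $v=|x|^{-d}M$. These harmonic fields have energies $\ell|M|^2$ inside $\Sph$ and $k|M|^2$ outside $\Sph$, respectively. The divergence theorem on the two sides gives $-\ell|M|^2\le\langle M,\Lc M\rangle\le k|M|^2$.
\end{proof}

\subsection{A pointwise inequality}
For $r>1$, let
\begin{equation}\label{eq:weights}
\begin{gathered}
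\eta(r)=r^\ell-r^{-k},\qquad a=\frac{\eta'}\eta,\qquad p(r)=\frac{2}{\eta(r)^2r^{2n-4}}\int_1^r\eta(t)^2t^{2n-5}\,dt,\\
q=a-\frac{k\ell p}r,\qquad\tau=q'+\frac{n-1}rq .
\end{gathered}
\end{equation}
For $M,y\in\Hl^n$, we define
\[
Q_r(M,y)=\langle M,(1-p\Lc)M\rangle-\langle M,(2q+p'\Lc)y\rangle-\tau|y|^2 .
\]
Outside the unit ball, the total potential in the applied potential $Z$ is $F=\eta(|x|)Z(\hat x)$. By \eqref{eq:Z} it satisfies $\nabla F=(a+\Lc/|x|)(\hat x\otimes F)$. The weights are chosen so that $Q_{|x|}(\nabla F,\hat x\otimes F)$ vanishes for this function. We prove the next lemma in the Appendix.

\begin{lem}\label{lem:weights}
For $r>1$ the following hold.
\begin{enumerate}
\item[(a)] $0<p<1/k$, and $1-kp=O(r^{-d})$ as $r\to\infty$.
\item[(b)] $q=d\,r^{-k-1}/\eta+\ell(1-kp)/r$.
\item[(c)] $q+p'\lambda/2=(1-p\lambda)(a+\lambda/r)$ for $\lambda=k$ and for $\lambda=-\ell$.
\item[(d)] If $\varphi(\lambda)=(q+p'\lambda/2)^2/(1-p\lambda)$, then $\ell\varphi(k)+k\varphi(-\ell)=-d\,\tau$.
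\end{enumerate}
\end{lem}

\begin{lem}\label{lem:pointwise}
Let $r>1$, and suppose that $\langle y,\Lc y\rangle=0$. Then $Q_r(M,y)\ge0$ for all $M$. If equality holds, then
\[
M=(a+\Lc/r)y\qquad\text{and}\qquad|\Lc y|^2=k\ell|y|^2 .
\]
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:L}(i) and \ref{lem:weights}(a), the operator $1-p\Lc$ is positive definite. Let $M_0=(1-p\Lc)^{-1}(q+p'\Lc/2)y$. Completing the square gives
\[
Q_r(M,y)=\langle M-M_0,(1-p\Lc)(M-M_0)\rangle-\langle y,\varphi(\Lc)y\rangle-\tau|y|^2 .
\]
On $[-\ell,k]$ we have
\[
\varphi''(\lambda)=\frac{2(pq+p'/2)^2}{(1-p\lambda)^3}.
\]
Here $pq+p'/2\neq0$, for otherwise $(q+p'\lambda/2)/(1-p\lambda)$ would be constant in $\lambda$, contradicting (c). So $\varphi$ is strictly convex, and it lies below its chord over $[-\ell,k]$. By (d), this chord has the form $-\tau+b\lambda$ for some $b\in\R$. Hence
\[
\langle y,\varphi(\Lc)y\rangle\le-\tau|y|^2+b\langle y,\Lc y\rangle=-\tau|y|^2,
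\]
and $Q_r(M,y)\ge0$.

If equality holds, then $M=M_0$, and $y$ lies in the sum of the eigenspaces for $k$ and $-\ell$. By (c), $M_0=(a+\Lc/r)y$. Furthermore $\Lc^2y=k\ell y+(k-\ell)\Lc y$, and pairing with $y$ gives the last assertion.
\end{proof}

\section{The lower bound for the polarizability}\label{sec:lower}
By scaling, we may assume in this section that $R=1$. For an $\Hl$-valued function $F$ on $\Omega$, let
\[
Q[F]=Q_\rho(\nabla F,\nabla\rho\otimes F).
\]
By Lemmas~\ref{lem:L}(iii) and \ref{lem:pointwise}, $Q[F]\ge0$ at every point of $\Omega$.

\begin{lem}\label{lem:calibration}
Let $\gamma\in\Hl$ and $w\in C_c^\infty(\R^n;\Hl)$ be such that $F=Z-\gamma+w$ vanishes near $E$. Then
\[
\int_{\R^n}|\nabla w|^2\,dx\ge Nd+\int_\Omega Q[F]\,dx .
\]
\end{lem}
\begin{proof}
Let $I=\langle\nabla F,(1-\Lc/k)\nabla F\rangle$. By Lemma~\ref{lem:L}(i), $I\ge0$. By (ii), $\nabla Z$ lies in the kernel of the symmetric operator $1-\Lc/k$, so that $I=\langle\nabla w,(1-\Lc/k)\nabla w\rangle$. By (iv) applied to $w$,
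\begin{equation}\label{eq:I}
\int_{\R^n}|\nabla w|^2\,dx=\int_{\R^n}I\,dx\ge\int_\Omega I\,dx .
\end{equation}

In $\Omega$ consider the vector field
\[
X_i=\Big(p(\rho)-\frac1k\Big)\langle F,(\Lc\nabla F)_i\rangle+q(\rho)|F|^2\partial_i\rho .
\]
It is smooth and vanishes near $\partial\Omega$. Write $M=\nabla F$ and $y=\nabla\rho\otimes F$. Lemma~\ref{lem:L}(iv) and \eqref{eq:rho} give
\[
\dv X=\Big(p-\frac1k\Big)\langle M,\Lc M\rangle+p'\langle y,\Lc M\rangle+2q\langle y,M\rangle+\tau|y|^2 .
\]
In other words,
\begin{equation}\label{eq:identity}
I=\dv X+Q[F]\quad\text{in }\Omega .
\end{equation}

It remains to compute the flux of $X$ at infinity. For large $r=|x|$ we have $F=Z-\gamma$, and so $\Lc\nabla F=k\nabla Z$ and $\hat x\cdot\nabla Z=\ell Z/r$. By Lemma~\ref{lem:weights}(a,b), both $(1-kp)/r$ and $q$ are $O(r^{-d-1})$. Using \eqref{eq:rhoinf}, and then (b) again, we find that
\[
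X\cdot\hat x=\Big(q(\rho)-\frac{\ell(1-kp(\rho))}\rho+O(r^{-d-2})\Big)|Z|^2=\big(d+o(1)\big)r^{-d-1}|Z|^2 .
\]
By \eqref{eq:Z}, and since $d=2\ell+n-2$, the flux of $X$ through $\partial B_t$ tends to $Nd$ as $t\to\infty$. We integrate \eqref{eq:identity} over $\Omega\cap B_t$, let $t\to\infty$, and use \eqref{eq:I}.
\end{proof}

\begin{thm}\label{thm:lower}
Let $E\subset\R^n$, $n\geq3$, be a compact set of positive capacity. For every $\ell\ge1$,
\[
P_\ell\ge(2\ell+n-2)R^{2\ell+n-2}.
\]
In particular $\Pb\ge c_nR^n$. Equality holds for balls centred at the origin. If equality holds for some $\ell$, then $E$ is essentially a ball, and its centre is the origin if $\ell\geq2$.
\end{thm}
\begin{proof}
Choose $\gamma\in\Hl$ such that $w=-T(Z-\gamma)$, defined coordinatewise, satisfies $\|w\|^2=NP_\ell$. Let $F=Z-\gamma+w$. By the definition of $T$, $w$ is the limit in $\dot H^1$, and hence in $H^1_{\mathrm{loc}}$, of functions to which Lemma~\ref{lem:calibration} applies. The coefficients of $Q$ are locally bounded in $\Omega$. Passing to the limit, first on compact subsets of $\Omega$, we obtain
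\begin{equation}\label{eq:deficit}
N(P_\ell-d)\ge\int_\Omega Q[F]\,dx\ge0 .
\end{equation}
This proves the inequality. The value for balls was computed in Section~\ref{sec:background}.

Suppose now that $P_\ell=d$. Since $F$ is harmonic in $\Omega$, $Q[F]$ is continuous there and vanishes identically. Let $G=F/\eta(\rho)$ and $\psi=\log\rho$. The two conclusions of Lemma~\ref{lem:pointwise} become
\begin{equation}\label{eq:G}
\partial_iG=\sum_j\partial_j\psi\,A_{ij}G,\qquad|\nabla G|^2=k\ell|\nabla\psi|^2|G|^2 .
\end{equation}
Along any path in $\Omega$, the first equation is a linear ordinary differential equation with coefficients in the Lie algebra of $SO(n)$. Hence $G(\Omega)$ is contained in a single $SO(n)$-orbit. Since $F=Z+O(1)$, we have $G(x)-Z(\hat x)\to0$ at infinity. Orbits are compact, so this orbit is $Z(\Sph)$.

By \eqref{eq:dZ}, the map $Z\colon\Sph\to Z(\Sph)$ is a covering. For large $|x|$ we may therefore write $G(x)=Z(\theta(x))$, where $\theta$ is a smooth map into $\Sph$ with $\theta(x)-\hat x\to0$. By \eqref{eq:Z}, the first equation in \eqref{eq:G} says that
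\begin{equation}\label{eq:theta}
\partial_i\theta=(\theta\cdot\nabla\psi)e_i-\theta_i\nabla\psi .
\end{equation}
By \eqref{eq:dZ}, the second equation then reads
\[
(n-2)(\theta\cdot\nabla\psi)^2+|\nabla\psi|^2=(n-1)|\nabla\psi|^2 .
\]
Since $n\ge3$, the vectors $\theta$ and $\nabla\psi$ are parallel. By \eqref{eq:rhoinf}, $\theta=\nabla\rho/|\nabla\rho|$ for large $|x|$.

Now \eqref{eq:theta} gives $\partial_v\theta=|\nabla\psi|v$ for all $v\perp\theta$. So the level surfaces of $\rho$ near infinity are umbilic. By \eqref{eq:rhoinf} they are compact and connected, and hence they are spheres. Let $x_0$ be the centre of one of them. Uniqueness for the exterior Dirichlet problem gives $u=|x-x_0|^{2-n}$ outside this sphere, and by analyticity in all of $\Omega$. Thus $E$ is essentially a ball.

Finally, near infinity $F=\eta(\rho)Z(\theta)=Z(x-x_0)+o(1)$, so $Z(x-x_0)-Z(x)$ is bounded. If $\ell\ge2$, this forces $x_0\cdot\nabla h=0$ for all $h\in\Hl$, and hence $x_0=0$.
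\end{proof}

\section{The upper bound for the virtual mass}\label{sec:upper}
We first show that a monogenic function with a given expansion at infinity needs more energy when the capacity is small.

\begin{lem}\label{lem:dirac}
Let $f\colon\Omega\to\Cl$ be monogenic and tend to zero at infinity, and let $\kappa=\kappa(f)$. Then
\[
\int_\Omega|\nabla f|^2\,dx\ge(n-1)c_n|\kappa|^2R^{-n}.
\]
If $\kappa\ne0$ and equality holds, then $E$ is essentially a ball.
\end{lem}
\begin{proof}
Let
\[
S_i=\partial_if-\frac1\rho\big(e_i\nabla\rho-n\,\partial_i\rho\big)f .
\]
Since $\sum_i\langle\partial_if,e_i\nabla\rho\,f\rangle=\langle\Dc f,\nabla\rho\,f\rangle=0$, we get from \eqref{eq:cliff} that
\begin{equation}\label{eq:S}
\sum_i|S_i|^2=|\nabla f|^2+\frac n\rho\,\nabla\rho\cdot\nabla|f|^2+\frac{n(n-1)}{\rho^2}|\nabla\rho|^2|f|^2 .
\end{equation}
Introduce the weights
\[
\beta(r)=\frac{2(n-1)r^n-nr^2}{n-2},\qquad\zeta(r)=\frac{n(n-1)}{n-2}\big(r-r^{n-1}\big).
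\]
They satisfy $\beta(1)=1$, $\zeta(1)=0$, $\beta\ge1$ for $r\geq1$, and
\[
\zeta-\frac{\beta'}2=-\frac{n\beta}r,\qquad\zeta'+\frac{n-1}r\zeta=-\frac{n(n-1)\beta}{r^2}.
\]
Let
\[
Y=\tfrac12\big(1-\beta(\rho)\big)\nabla|f|^2+\zeta(\rho)|f|^2\nabla\rho .
\]
Since $f$ is harmonic, $\Delta|f|^2=2|\nabla f|^2$. Together with \eqref{eq:rho} and \eqref{eq:S}, this gives
\begin{equation}\label{eq:identity2}
|\nabla f|^2=\dv Y+\beta(\rho)\sum_i|S_i|^2 .
\end{equation}
By \eqref{eq:kappa}, $|f|^2=|\kappa|^2r^{2-2n}+O(r^{1-2n})$ as $r=|x|\to\infty$. With \eqref{eq:rhoinf} we obtain
\[
Y\cdot\hat x=\frac{2(n-1)^2-n(n-1)}{n-2}\,\frac{|\kappa|^2r^{1-n}}{R^n}+O(r^{-n})=(n-1)\frac{|\kappa|^2r^{1-n}}{R^n}+O(r^{-n}).
\]
If $\partial\Omega$ is smooth and $f$ is smooth up to the boundary, then $Y=0$ on $\partial\Omega$, where $\rho=1$. Integration of \eqref{eq:identity2} then gives
\begin{equation}\label{eq:deficit2}
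\int_\Omega|\nabla f|^2\,dx\ge(n-1)c_n|\kappa|^2R^{-n}+\int_\Omega\sum_i|S_i|^2\,dx .
\end{equation}
In general, exhaust $\Omega$ by smooth exterior domains whose closures lie in $\Omega$, and apply \eqref{eq:deficit2} to $f$ in each of them. The corresponding radii tend to $R$, and the capacitary potentials converge to $u$ in $C^\infty_{\mathrm{loc}}(\Omega)$. By Fatou's lemma, \eqref{eq:deficit2} holds in $\Omega$. This proves the inequality.

Suppose that equality holds and that $\kappa\neq0$. Then $S_i=0$ for all $i$, which says that $\Phi=\rho^nf$ satisfies
\[
\partial_i\Phi=e_i\Lambda,\qquad\Lambda=\rho^{-1}\nabla\rho\,\Phi .
\]
Hence $e_i\partial_j\Lambda=e_j\partial_i\Lambda$. Multiplying on the left by $e_je_i$, we find that $e_j\partial_j\Lambda=-e_i\partial_i\Lambda$ whenever $i\ne j$. Since $n\ge3$, all these terms vanish. So $\Lambda$ is constant, and its value at infinity is $R^{-n}\kappa\ne0$.

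Thus $\Phi=x\Lambda+\Phi_0$ with $\Phi_0$ constant, and $|\Phi|^2=|\Lambda|^2(|x-x_0|^2+b)$ for some $x_0\in\R^n$ and $b\in\R$. On the other hand, by \eqref{eq:cliff},
\[
\partial_i|\Phi|^2=2\langle e_i\Phi,\Lambda\rangle=2\rho^{-1}\partial_i\rho\,|\Phi|^2 .
\]
So $|\Phi|$ is a constant multiple of $\rho$, and $R^2\rho^2=|x-x_0|^2+b$. The function $\rho^{2-n}$ is harmonic only if $b=0$.
\end{proof}

Next we construct a monogenic function with small energy from the flows past $E$.

\begin{lem}\label{lem:construct}
Suppose that $E=\R^n\setminus\Omega$, and let $m=n\Wb$. There is a monogenic function $f$ in $\Omega$, tending to zero at infinity, such that
\[
c_n\Sc\kappa(f)=m\qquad\text{and}\qquad\int_\Omega|\nabla f|^2\,dx\le nm .
\]
\end{lem}
\begin{proof}
Let $J_j=\sum_iJ_{ij}e_i$ and $w_j$ be given by Lemma~\ref{lem:flow} with $e=e_j$. Using Clifford multiplication, set
\[
w=\sum_jw_je_j,\qquad\Jc=\sum_jJ_je_j=\sum_iJ_{ii}+\sum_{i<j}(J_{ij}-J_{ji})e_ie_j .
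\]
Then $\Jc=\Dc w$ in $\Omega$, and $\Jc=-n$ almost everywhere on $E$. By the Fourier transform there is a $\Cl$-valued $\Theta\in\dot H^1$ with $\Dc\Theta=\Jc$ in $\R^n$, and $\int|\nabla\Theta|^2=\int|\Jc|^2$. Let
\[
f=w-\Theta\quad\text{in }\Omega .
\]
This function is monogenic. It tends to zero at infinity, since $\Theta$ is harmonic in $\Omega$ and belongs to $L^{2n/(n-2)}$. By the divergence theorem and \eqref{eq:dipole},
\[
c_n\Sc\kappa(f)=\Sc\Big(\int_{\partial B_t}\hat xw\,d\sigma-\int_{B_t}\Jc\,dx\Big)=\sum_jW(e_j)=m .
\]

To estimate the energy, we first claim that
\begin{equation}\label{eq:Jbound}
\int_{\R^n}|\Jc|^2\,dx\le(n-1)m .
\end{equation}
Let $\widehat J(\xi)$ be the Fourier transform of the matrix $(J_{ij})$. Then $|\widehat\Jc|^2=|\tr\widehat J|^2+\frac12|\widehat J-\widehat J^{\,T}|^2$, which is invariant under orthogonal changes of basis. For a fixed $\xi\ne0$, choose the first basis vector parallel to $\xi$. Since each $J_j$ is divergence free, the first row of $\widehat J(\xi)$ vanishes. The trace thus has at most $n-1$ non-zero terms, and
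\[
|\widehat\Jc|^2\le(n-1)\sum_i|\widehat J_{ii}|^2+2\sum_{i\ne j}|\widehat J_{ij}|^2\le(n-1)|\widehat J|^2 .
\]
Plancherel's formula gives \eqref{eq:Jbound}.

We now expand $|\nabla f|^2$ and treat the three terms separately. First,
\[
\int_\Omega|\nabla w|^2\,dx=m-n|E| .
\]
Second, $|\Dc\Theta|^2\le n|\nabla\Theta|^2$, so $|\nabla\Theta|^2\ge n$ almost everywhere on $E$. By \eqref{eq:Jbound},
\[
\int_\Omega|\nabla\Theta|^2\,dx\le(n-1)m-n|E| .
\]
Third, let $\Theta_j$ be the coefficient of $e_j$ in $\Theta$. We have $\int_{\R^n}J_j\cdot\nabla\Theta_j\,dx=0$, and $J_j=-e_j$ on $E$. Therefore
\[
\int_\Omega\langle\nabla w,\nabla\Theta\rangle\,dx=\sum_j\int_E\partial_j\Theta_j\,dx=\int_E\Sc\Dc\Theta\,dx=-n|E| .
\]
The volume terms cancel:
\[
\int_\Omega|\nabla f|^2\,dx\le(m-n|E|)+\big((n-1)m-n|E|\big)+2n|E|=nm .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:upper}
Let $E\subset\R^n$, $n\geq3$, be a compact set of positive capacity. Then
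\[
(n-1)\Wb\le c_nR^n .
\]
Equality holds for balls, and only if $E$ is essentially a ball.
\end{thm}
\begin{proof}
Replacing $E$ by $\R^n\setminus\Omega$ does not decrease $\Wb$, and it changes neither $\Omega$ nor $R$. So we may assume that $E=\R^n\setminus\Omega$. Applying Lemma~\ref{lem:dirac} to the function of Lemma~\ref{lem:construct}, we obtain
\[
nm\ge\int_\Omega|\nabla f|^2\,dx\ge(n-1)c_n|\kappa(f)|^2R^{-n}\ge\frac{(n-1)m^2}{c_nR^n}.
\]
Since $m=n\Wb$, this is the desired inequality. If equality holds, then $m>0$, so $\kappa(f)\neq0$, and there is equality in Lemma~\ref{lem:dirac}.
\end{proof}

\section{The spectral measure of the polarizability}\label{sec:spectral}
In this section $n=3$, and $1+\delta=4\pi C^3/(3|E|)$.

\begin{thm}\label{thm:spectral}
If $E\subset\R^3$ is bounded by a connected Lipschitz surface, then
\begin{equation}\label{eq:spread}
\frac12\int\frac{(s-1/3)^2}{1+s}\,d\mu(s)\le\frac23\,\delta\le\int\frac{(s-1/3)^2}{1-s}\,d\mu(s),
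\end{equation}
with equality on either side only for balls. Moreover $\lambda_+\ge\frac13+\frac23\,\frac{\delta}{1+\delta}$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:moments}, Theorems~\ref{thm:lower} and \ref{thm:upper} say that
\begin{equation}\label{eq:sumrules}
\int\frac{d\mu}{1-s}\ge\frac32(1+\delta),\qquad\int\frac{d\mu}{1+s}\le\frac34(1+\delta),
\end{equation}
with equality only for balls. For $z\neq1/3$ we have
\begin{equation}\label{eq:taylor}
\frac1{z-s}=\frac1{z-1/3}+\frac{s-1/3}{(z-1/3)^2}+\frac1{(z-1/3)^2}\,\frac{(s-1/3)^2}{z-s}.
\end{equation}
The middle term has $\mu$-integral zero. Taking $z=\pm1$ turns \eqref{eq:sumrules} into \eqref{eq:spread}. Since $\mu$ is supported in $[-1,\lambda_+]$, the first inequality in \eqref{eq:sumrules} also gives $\frac32(1+\delta)(1-\lambda_+)\le1$, which is the last assertion.
\end{proof}

\begin{rmk}
The capacity controls the polarizability at complex permittivities as well. By \eqref{eq:cauchy}, \eqref{eq:taylor} and the first inequality in \eqref{eq:spread},
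\[
\Big|\overline\omega(z)-\frac2{z-1/3}\Big|\le\frac{16\,\delta}{3\,|z-1/3|^2\dist(z,[-1,1])},\qquad z\in\mathbb C\setminus[-1,1].
\]
Here $2/(z-1/3)$ is the polarizability of a ball. We do not claim that this constant is optimal.
\end{rmk}

\begin{rmk}
Let $\mathcal A(E)=\inf|E\triangle B|/|E|$, the infimum taken over balls $B$ with $|B|=|E|$. De Philippis, Marini and Mukoseeva \cite{DMM21} proved that $C$ exceeds the capacity of such a ball by a factor of at least $1+c\mathcal A(E)^2$, with an absolute constant $c>0$. Hence, with another absolute constant $c'>0$,
\[
\Pb\ge3|E|\big(1+c'\mathcal A(E)^2\big),\qquad\lambda_+\ge\tfrac13+c'\mathcal A(E)^2 .
\]
The inequality $\lambda_+\geq1/3$ is that of \cite{CS26}, where the operator is normalized so that the constant is $1/6$.
\end{rmk}

\section{The curvature of the harmonic radius}\label{sec:robin}
Let $\Oc\subset\R^n$ be a domain with Green function $|x-y|^{2-n}-H(x,y)$. If its complement is non-polar, then $v(x)=H(x,x)^{1/2}$ is smooth and positive. The function $v^{-2/(n-2)}$ is the harmonic radius of $\Oc$, see \cite{BF96}. The metric $v^{4/(n-2)}|dx|^2$ has scalar curvature
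\[
-\frac{4(n-1)}{n-2}\,v^{-\frac{n+2}{n-2}}\Delta v .
\]

\begin{thm}\label{thm:curvature}
Let $\Oc\subset\R^n$, $n\ge3$, be a domain with non-polar complement. Then the metric $H(x,x)^{2/(n-2)}|dx|^2$ has scalar curvature at most $-4n(n-1)$. Equivalently,
\begin{equation}\label{eq:sub}
\Delta v\ge n(n-2)\,v^{\frac{n+2}{n-2}}\quad\text{in }\Oc .
\end{equation}
Equality holds at some point if and only if $\Oc$ is a ball, a half-space or the exterior of a ball, minus a relatively closed polar set.
\end{thm}
\begin{proof}
After a translation, it suffices to consider the point $0\in\Oc$. Let $x^*=x/|x|^2$ and $E=\{0\}\cup\{x^*:x\notin\Oc\}$. This is a compact set of positive capacity, and $\Omega=\R^n\setminus E$ is the image of $\Oc\setminus\{0\}$ under the inversion.

For $y\in\Omega$, let $g_y(x)=|x-y|^{2-n}$. The Green function of $\Omega$ with pole $y$ is $g_y-Tg_y$. Let $\tilde g_y\in\dot H^1$ be a radial mollification of $g_y$ which differs from $g_y$ only in a small ball in $\Omega$. Then $\tilde g_y-Tg_y$ is orthogonal to $Tg_y$, so by the mean value property
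\[
\|Tg_y\|^2=\langle Tg_y,\tilde g_y\rangle_{\dot H^1}=(n-2)c_n\,Tg_y(y).
\]
The Kelvin transform carries the Green function of $\Omega$ to that of $\Oc$. It gives $H(b,b)=|b|^{4-2n}Tg_{b^*}(b^*)$ for $b\in\Oc\setminus\{0\}$. Hence, for all small $b$,
\[
(n-2)c_nv(b)^2=\|Th_b\|^2,\qquad h_b(x)=|b|^{2-n}g_{b^*}(x)=\big(1-2b\cdot x+|b|^2|x|^2\big)^{\frac{2-n}2}.
\]
The map $\Psi(b)=Th_b$ is smooth and harmonic in $b$, with values in $\dot H^1$. For any such map without zeros, direct differentiation gives
\[
\|\Psi\|\,\Delta\|\Psi\|=\sum_j\dist(\partial_j\Psi,\R\Psi)^2 .
\]
At $b=0$ we have $\Psi=u$ and $\partial_j\Psi=(n-2)Tx_j$, so the right-hand side equals $n(n-2)^2\Pb$. Also $v(0)^2=R^{n-2}$. It follows that
\[
v(0)^{-\frac{n+2}{n-2}}\Delta v(0)=n(n-2)\,\frac{\Pb}{c_nR^n}.
\]
Now \eqref{eq:sub} follows from Theorem~\ref{thm:lower}. If equality holds at $0$, then $E$ is essentially a ball, and inverting back shows that $\Oc$ is as stated. Conversely, for such a domain, inversion about any point gives a set $E$ with the same exterior Green function as a ball. The computation above then gives equality at that point.
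\end{proof}

\begin{rmk}
Loewner and Nirenberg \cite{LN74} showed that on a smooth bounded domain the equation $\Delta V=n(n-2)V^{(n+2)/(n-2)}$ has a positive solution which tends to infinity at the boundary. By \eqref{eq:sub} and the maximum principle, $v\le V$ on every smooth subdomain compactly contained in $\Oc$. Exhausting $\Oc$, we see that $v$ lies below the maximal solution in $\Oc$. In the terminology of \cite{BF96}, the harmonic radius is never smaller than the hyperbolic radius.
\end{rmk}

\section{Examples}\label{sec:examples}
Table~\ref{tab:examples} lists the terms of \eqref{eq:chain} for three bodies in $\R^3$. The entries for the ball and the disc are classical \cite{PS51,SS49}. Those for the cube are rounded from the computations in \cite{HP13}. None of them is used in the proofs.

\begin{table}[ht]
\centering
\caption{The terms of \eqref{eq:chain}, and the lower bound for $\Pb$ from \eqref{eq:classical}.}
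\label{tab:examples}
\vspace{0.2cm}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $2\Wb$ & $4\pi C^3$ & $\Pb$ & $3|E|$\\
\hline
unit ball & $4\pi$ & $4\pi$ & $4\pi$ & $4\pi$\\
flat unit disc & $16/9\approx1.778$ & $32/\pi^2\approx3.242$ & $32/9\approx3.556$ & $0$\\
unit cube & $3.277$ & $3.624$ & $3.644$ & $3$\\
\hline
\end{tabular}
\end{table}

The disc shows that the mean over orientations is needed in both theorems. If it lies in the plane $x_3=0$, then $P(x_3)=0$, while $2W(e_3)=16/3>4\pi C^3$. It is also essential in Theorem~\ref{thm:lower} that the components of a disconnected conductor share one potential. For two distant unit balls which are separately uncharged, the polarizability is close to $8\pi$, whereas $4\pi C^3$ is close to $32\pi$.

\appendix
\section{Explicit formulas for the weights}
\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Recall that $k-\ell=n-2$. The function $\eta$ solves $\eta''+(n-1)\eta'/r=k\ell\eta/r^2$, and $\eta'-\ell\eta/r=d\,r^{-k-1}$. Hence
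\begin{equation}\label{eq:a}
a'+\frac{n-1}ra=-a^2+\frac{k\ell}{r^2},\qquad a-\frac\ell r=\frac{d\,r^{-k-1}}\eta .
\end{equation}
The second formula gives (b). The definition of $p$ says that $(p\eta^2r^{2n-4})'=2\eta^2r^{2n-5}$, that is,
\begin{equation}\label{eq:p}
\frac{p'}2=\frac1r-pa-\frac{(n-2)p}r .
\end{equation}

Clearly $p>0$. The function $(1-kp)\eta^2r^{2n-4}$ tends to zero as $r\to1$, and by \eqref{eq:a} its derivative is
\[
2\eta^2r^{2n-4}\Big(a+\frac{n-2-k}r\Big)=2d\,\eta\,r^{2n-5-k}.
\]
This is positive, and it is $O(r^{n-3})$ as $r\to\infty$. So $0<(1-kp)\eta^2r^{2n-4}=O(r^{n-2})$. Since $\eta\sim r^\ell$, we obtain (a).

If $\lambda=k$ or $\lambda=-\ell$, then $\lambda^2=k\ell+(n-2)\lambda$. Therefore
\[
(1-p\lambda)\Big(a+\frac\lambda r\Big)=a-\frac{k\ell p}r+\lambda\Big(\frac1r-pa-\frac{(n-2)p}r\Big),
\]
which is (c) by \eqref{eq:p}.

By (c), $\varphi(\lambda)=(1-p\lambda)(a+\lambda/r)^2$ at these two points. The probability measure with mass $\ell/d$ at $k$ and mass $k/d$ at $-\ell$ has first, second and third moments $0$, $k\ell$ and $(n-2)k\ell$. Hence
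\[
\frac{\ell\varphi(k)+k\varphi(-\ell)}d=a^2+\frac{k\ell}{r^2}-\frac{2k\ell pa}r-\frac{(n-2)k\ell p}{r^2}.
\]
On the other hand, by \eqref{eq:weights}, \eqref{eq:a} and \eqref{eq:p},
\[
\tau=-a^2+\frac{k\ell}{r^2}-\frac{k\ell p'}r-\frac{(n-2)k\ell p}{r^2}
=-a^2-\frac{k\ell}{r^2}+\frac{2k\ell pa}r+\frac{(n-2)k\ell p}{r^2}.
\]
This proves (d).
\end{proof}

For the polarizability tensor in three dimensions, where $n=3$ and $\ell=1$, the weight is
\[
p(r)=\frac{r^6-8r^3+9r^2-2}{2(r^3-1)^2}.
\]

\end{document}
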